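# Lower bound on the evaporation time of a dense packet of quantized vorticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of a few tens of vortex rings suggested that a localized superfluid tangle breaks into a gas of small loops in a time fixed by its line density alone. We prove that this law fails for dense packets. For $N$ random rings whose radius is a fixed fraction of the packet radius, the evaporation time is longer by a factor which grows at least as $\sqrt N$, up to the core logarithm. Until then the line density of the unevaporated remnant is bounded below by a law of Vinen's form, and the remnant keeps the energy of the large-scale flow. The results hold for the Gross–Pitaevskii equation and for reconnecting vortex filaments.

---

Near absolute zero a superfluid has no viscosity, yet a tangle of quantized vortex lines left to itself disappears. Reconnections excite Kelvin waves, which end as sound, and cut off small loops [1]. If the tangle is surrounded by fluid at rest, the loops can leave. Barenghi and Samuels [2] followed this evaporation numerically for packets of 20 to 60 random rings. They concluded that a packet of line density $L_0$ and line spacing $\delta_0=L_0^{-1/2}$ becomes a gas of loops of size about $\delta_0$ in a time of order

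$$\tau=\delta_0^2/\Gamma, \tag{1}$$

whatever its radius $S$. Here $\Gamma$ is the quantum of circulation.

In this Letter we prove from the equations of motion that Eq. (1) cannot hold when the number of rings is large. We replace it with a lower bound which, for packets of the same shape, is of order $S\delta_0/\Gamma$ up to a logarithm.

Dense packets are the ones met in the laboratory. The ratio $S/\delta_0$ is below 5 in the simulations of Ref. [2], but it is estimated there to be about 100 for the tangle around a vibrating wire in $^3$He-B [3]. Later calculations have confirmed the emission of loops [4]. The spreading of the tangle has also been described as diffusion, with coefficients $0.1\Gamma$ [5], $2.2\Gamma$ [6] and $0.5\Gamma$ [7]. Closest to our subject, Bunkov *et al.* [8] doubted that Eq. (1) applies to dense tangles. They estimated a lifetime $S\delta_0/\Gamma$ by assuming that loops leave one surface layer at a time. These results rest on simulations or on phenomenological models. We know of no proved bound on the evaporation time.

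Our question is how soon the equations allow a packet to become a gas. The answer combines two facts. The first is that momentum balance lets large eddies change only slowly. This is familiar in classical turbulence [9], and we express it through the weak form of vortex motion used by Jerrard and Smets [10]. The second is that spanning many random curves takes an area which exceeds the naive estimate by the square root of a logarithm. This static effect goes back to Ajtai, Komlós and Tusnády and was established for random cycles by Manin [11]. We derive a version resolved in scale and show that it survives the dynamics, reconnections included. The outcome is a one-sided bound in the spirit of those of Kohn and Otto for coarsening [12].

We set the fluid density to one, work in infinite space and treat three models with core radius $a$. In the first two the vorticity $\boldsymbol\omega$ is carried by closed filaments $\mathbf s(\xi,t)$ of circulation $\Gamma$, where $\xi$ is arclength. In the Biot–Savart model

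$$\dot{\mathbf s}=\mathbf v(\mathbf s),\qquad \mathbf v=\nabla\times(G_a*\boldsymbol\omega),\qquad G_a=\frac{1-e^{-|\mathbf x|/a}}{4\pi|\mathbf x|}, \tag{2}$$

and the energy is $E=\frac12\int(|\mathbf v|^2+a^2|\nabla\mathbf v|^2)$. This is the fully nonlocal law of Ref. [2], with the core regularized as in the Euler-$\alpha$ equations [13]. In the local induction approximation [14], $\dot{\mathbf s}=\beta\,\mathbf s'\times\mathbf s''$ with $\beta=(\Gamma/4\pi)\ln(R/a)$, where $R$ is the initial ring radius. Its energy is $\beta\Gamma$ times the total length.

We do not fix a reconnection rule. At discrete times the filaments may jump by sweeping across surfaces, which also covers the deletion of tiny loops. We require that the energy never exceed its initial value $E_0$, and we call $\mathcal A$ the total area swept in the jumps during the period considered. Reconnections at exact contact have $\mathcal A=0$. If each event sweeps at most $\Delta^2$ and dissipates an energy of at least order $\Gamma^2\Delta$, then $\mathcal A$ is at most of order $\Delta E_0/\Gamma^2$, which vanishes with the reconnection distance $\Delta$.

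The third model needs no rule and includes sound. It is the Gross–Pitaevskii equation,

$$i\partial_t\psi=\frac{\Gamma}{4\pi}\Big[-\nabla^2\psi+\frac{\rho-1}{a^2}\psi\Big],\qquad E=\frac{\Gamma^2}{8\pi^2}\int\Big[|\nabla\psi|^2+\frac{(1-\rho)^2}{2a^2}\Big], \tag{3}$$

with $\rho=|\psi|^2$. If $\psi-1$ and all its derivatives are initially square integrable, they remain so for all time and $E$ is conserved [15]. As in the theory of Ginzburg–Landau vortices [16], we trace the cores by the curves $\psi=y$ and average over $y$ in the disc $|y|<1/2$. By Sard's theorem these curves are smooth closed loops for almost every $y$. In this model $\boldsymbol\omega$ and all sums over loops are understood as such averages.

The initial packet consists of $N$ independent rings of radius $R\le S/3$. Their centres are uniform in a sphere of radius $S$ and volume $V$, and their oriented axes are isotropic. The total length is $\Lambda_0=2\pi RN$, the line density is $L_0=\Lambda_0/V$, and we take $a\le\delta_0\le R$. We write $\boldsymbol\omega_0$ for the vorticity of the ideal rings and $\mathbf u_0=\sum_n\mathbf u_n$ for their unregularized velocity.

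For Eq. (3) we start from the product $\psi_0=\prod_nF_ne^{i\theta_n}$, where $(\Gamma/2\pi)\nabla\theta_n=\mathbf u_n$ and $\theta_n\to0$ at infinity. The profile $F_n$ is a fixed smooth function of the distance to ring $n$ in units of $a$. It rises from 0 within distance $a/2$ to 1 beyond distance $a$.

Angular brackets denote averages over the initial rings. The letters $C$ and $c$ denote positive absolute constants, which may change from line to line. We check below that in all three models

$$\langle E_0\rangle\le\beta\Gamma\Lambda_0,\qquad \beta=\frac{\Gamma}{4\pi}\big[\ln(R/a)+O(1)\big]. \tag{4}$$

It remains to say what evaporation means. Let loop $i$ have length $\Lambda_i$ and diameter $d_i$, and fix any $K\ge1$. We call a set of loops a *gas* if

$$\sum_{\rm gas}\Lambda_id_i\le K\Lambda_0\delta_0 . \tag{5}$$

Loops of any shape with total length at most $\Lambda_0$ and diameters at most $K\delta_0$ qualify, as do the final states of Ref. [2] with $K$ of order one. Once a gas has been chosen, all other loops form the *remnant*. Let $B$ be the sphere of radius $2S$ about the centre of the packet, and let $VL_r$ be the length of remnant inside $B$. The evaporation time $t_{\rm ev}$ is the first time at which the loops meeting $B$ form a gas. Finally we define

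$$\ell_t=\delta_0+\frac{\beta t}{\delta_0},\qquad T=\frac{R\delta_0}{\beta}. \tag{6}$$

Our result is the following. *For filaments assume $\langle\mathcal A\rangle\le K\Lambda_0\delta_0$ over the period $t\le T$. For the Gross–Pitaevskii equation assume only $a\ln(R/a)\le\delta_0$. Let $0<\epsilon<1$ and $Q=\exp(CK^2/\epsilon^2)$. With probability at least $1-\epsilon$, at all times such that $\ell_t\le R/Q$ and for every choice of the gas,*

$$L_r(t)\ge\frac1Q\,\frac{L_0}{1+\beta L_0t}. \tag{7}$$

*In particular, if $R\ge2Q\delta_0$, then with the same probability*

$$t_{\rm ev}\ge\frac{T}{2Q}=\frac{\tau}{2Q}\,\frac\Gamma\beta\Big(\frac RS\Big)^{3/2}\sqrt{\frac{3N}2}. \tag{8}$$

*Moreover, at each such time, the kinetic energy $E_r$ of the flow which the remnant induces in the packet on scales between $\ell_t$ and $R$ satisfies*

$$\langle E_r\rangle\ge\frac{\Gamma^2\Lambda_0}{4\pi}\Big[\ln\frac R{\ell_t}-CK^{1/3}\ln^{5/6}\frac R{\ell_t}\Big]. \tag{9}$$

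The filter which defines $E_r$ is given below. The proof has three parts: a balance law, its consequence for the filtered flow, and the statistics of the initial flow.

We begin with the balance law. Let $\mathbf X$ be a smooth field of compact support and let $\mathbf Y=\nabla\times\mathbf X$. We claim that at each time there is a vector measure $\boldsymbol\mu$, independent of $\mathbf X$ and of total mass $\|\boldsymbol\mu\|_1\le\Gamma\mathcal A$, such that

$$\Big|\int[\boldsymbol\omega(t)-\boldsymbol\omega_0]\cdot\mathbf X-\int\boldsymbol\mu\cdot\mathbf Y\Big|\le CE_0t\,\big(\|\nabla\mathbf Y\|_\infty+a\|\nabla\nabla\mathbf Y\|_\infty\big). \tag{10}$$

For filaments, Stokes' theorem shows that a jump changes $\int\boldsymbol\omega\cdot\mathbf X$ by $\Gamma$ times the flux of $\mathbf Y$ through the swept surface. These fluxes make up the term in $\boldsymbol\mu$. Between jumps,

$$\frac d{dt}\int\boldsymbol\omega\cdot\mathbf X=\Gamma\oint\mathbf Y\cdot(\dot{\mathbf s}\times\mathbf s')\,d\xi .$$

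Under local induction $\dot{\mathbf s}\times\mathbf s'=\beta\mathbf s''$. One integration by parts then bounds the right side by $E\|\nabla\mathbf Y\|_\infty$.

Under Eq. (2), $\boldsymbol\omega=\nabla\times\mathbf u$ with $\mathbf u=(1-a^2\nabla^2)\mathbf v$. Since $\mathbf v$ and $\mathbf Y$ are solenoidal, the right side equals

$$\begin{aligned}\int\mathbf Y\cdot(\mathbf v\times\boldsymbol\omega)&=\int\mathbf u\cdot(\mathbf v\cdot\nabla\mathbf Y-\mathbf Y\cdot\nabla\mathbf v)\\&=\int\big[v_iv_j+a^2(\partial_kv_i\,\partial_kv_j-\partial_iv_k\,\partial_jv_k)\big]\partial_jY_i+a^2\!\int v_j\,\partial_kv_i\,\partial_j\partial_kY_i .\end{aligned}$$

This identity passes from smooth vorticity to filaments by mollification, because $\mathbf v$ is continuous and has finite energy. The last two integrals are bounded by $CE\|\nabla\mathbf Y\|_\infty$ and $CEa\|\nabla\nabla\mathbf Y\|_\infty$, which proves Eq. (10).

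Reversing the axis of one ring reverses its velocity field and leaves the ensemble unchanged. Cross terms between rings therefore average to zero. Each ring has energy $\frac12\Gamma^2R[\ln(R/a)+O(1)]$, so Eq. (4) holds for filaments.

For Eq. (3), the momentum density $\mathbf j=(\Gamma/2\pi)\,\mathrm{Im}(\bar\psi\nabla\psi)$ obeys

$$\frac d{dt}\int\mathbf j\cdot\mathbf Y=\Big(\frac\Gamma{2\pi}\Big)^2\int\mathrm{Re}(\partial_i\bar\psi\,\partial_k\psi)\,\partial_kY_i ,$$

since the pressure terms are gradients. The right side is bounded by $CE_0\|\nabla\mathbf Y\|_\infty$. Put $\mathbf w=\mathbf j/\max(\rho,1/4)$. Its curl equals $(4\Gamma/\pi)\nabla\mathrm{Re}\,\psi\times\nabla\mathrm{Im}\,\psi$ where $|\psi|<1/2$ and vanishes elsewhere. By the coarea formula this curl is the averaged vorticity $\boldsymbol\omega$. Hence Eq. (10) holds with

$$\boldsymbol\mu=[\mathbf w(t)-\mathbf j(t)]+[\mathbf j(0)-\mathbf u_0].$$

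The first bracket is at most $(\Gamma/\pi)|1-\rho||\nabla\psi|$ in modulus, so its mass is at most $CaE_0/\Gamma$ at all times. The second equals $(\rho-1)\mathbf u_0$ at $t=0$. It is supported in the tubes of radius $a$ around the rings, whose volume is at most $Ca^2\Lambda_0$.

Split each $\mathbf u_n$ into its parts inside and outside its own tube. The inner parts have total mass at most $C\Gamma a\Lambda_0$. The sum of the outer parts has mean squared $L^2$ norm at most $C\Gamma^2\Lambda_0\ln(R/a)$, because cross terms again vanish. The Cauchy–Schwarz inequality on the tubes now gives $\|\boldsymbol\mu\|_1\le\Gamma\mathcal A$, with a time-independent $\mathcal A$ such that

$$\langle\mathcal A\rangle\le Ca\Lambda_0\ln(R/a)\le C\Lambda_0\delta_0 .$$

To check Eq. (4), write $|\nabla\psi_0|^2=\rho|\sum_n\nabla\theta_n|^2+|\nabla\prod_nF_n|^2$. Averaged over reversals of the axes, the first term is at most $\sum_nF_n^2|\nabla\theta_n|^2$, which gives the logarithm. The second is at most $(\sum_n|\nabla F_n|)^2$, whose mean integral is at most $C\Lambda_0(1+a^2L_0)$ by independence. The potential term is confined to the tubes and contributes at most $C\Lambda_0$ to the integral in Eq. (3). From here on the three models are treated together.

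Next we filter the flow. Fix a smooth radial probability density $g$ supported in the unit ball, with Fourier transform $\hat g\ge0$. Let $g_\ell$ be its rescaling to radius $\ell$. For $\delta_0\le\ell<\lambda\le R$ define

$$h=\frac1{4\pi|\mathbf x|}*(g_\ell-g_\lambda),\qquad \mathbf f=\nabla\times(h*\boldsymbol\omega).$$

Thus $\mathbf f$ is the induced velocity passed through the band-pass filter $\hat g(\ell k)-\hat g(\lambda k)$, whose modulus is at most one. By Newton's theorem $h$ vanishes for $|\mathbf x|\ge\lambda$, and its derivatives of order $n\le4$ are bounded by $C(\ell+|\mathbf x|)^{-n-1}$. Writing $D^n$ for these derivatives, we have

$$\|Dh\|_1\le C\lambda,\qquad\|D^3h\|_1\le C/\ell,\qquad\|D^4h\|_1\le C/\ell^2. \tag{11}$$

Let $\mathbf f_0$ be the filtered field of the initial rings and $\mathbf f_r$ that of the remnant at time $t$. The field $\mathbf f_0$ vanishes outside the sphere $B'$ of radius $S+2R$, whose volume is less than $5V$. Only lines inside $B$ contribute to $\mathbf f_r$ in $B'$, so

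$$\int_{B'}|\mathbf f_r|\le C\Gamma\lambda VL_r. \tag{12}$$

The energy in Eq. (9) is $E_r=\frac12\int_{B'}|\mathbf f_r|^2$, with $\ell=\ell_t$ and $\lambda=R$.

We now show that $\mathbf f_r$ stays close to $\mathbf f_0$. In Eq. (10) take $\mathbf X=h*(\nabla\times\mathbf b)$, where $\mathbf b$ is any smooth field of compact support with $|\mathbf b|\le1$. Using Eq. (11) and $a\le\ell$, and taking the supremum over $\mathbf b$, we get

$$\|\mathbf f-\mathbf f_0-W\boldsymbol\mu\|_1\le CE_0t/\ell,\qquad W\boldsymbol\mu\equiv\nabla\times\nabla\times(h*\boldsymbol\mu). \tag{13}$$

Span each loop of the gas by the cone from one of its points. The cone has area at most $\Lambda_id_i/2$. By Stokes' theorem the vorticity of the gas is $\nabla\times\mathbf m$, where $\mathbf m$ is a dipole sheet on the cones with $\|\mathbf m\|_1\le K\Gamma\Lambda_0\delta_0/2$. Hence $\mathbf f=\mathbf f_r+W\mathbf m$.

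The operator $W$ is convolution with $g_\ell-g_\lambda$, which at most doubles the mass, followed by the projection $\Pi$ onto solenoidal fields. The Calderón–Zygmund theorem [17] states that, for integrable $\mathbf b$ and any $\eta>0$, the set where $|\Pi\mathbf b|>\eta$ has volume at most $C\|\mathbf b\|_1/\eta$. We apply it to $W(\boldsymbol\mu-\mathbf m)$ and apply Markov's inequality to Eq. (13). If $\ell\ge\ell_t$, then $t/\ell\le\delta_0/\beta$, and we obtain

$$\mathrm{vol}\{|\mathbf f_r-\mathbf f_0|>\eta\}\le\frac{CZ}\eta,\qquad Z=\frac{E_0\delta_0}\beta+\Gamma\mathcal A+K\Gamma\Lambda_0\delta_0 . \tag{14}$$

The quantity $Z$ does not depend on the time, the filter or the choice of gas, and $\langle Z\rangle\le CK\Gamma\Lambda_0\delta_0$. Since $V=\Lambda_0\delta_0^2$, the remnant reproduces the initial flow over most of the packet to within a speed of order $K\Gamma/\delta_0$. This holds however wide the band of scales is.

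The initial flow, in contrast, gets faster as the band widens. Let $q=\lambda/\ell$ exceed a large absolute constant, and write $\mathbf f_0=\sum_n\boldsymbol\phi_n$, with one independent term of zero mean for each ring. For a single ring, Bessel's integral for $J_2$ gives the directional average of $|\hat{\boldsymbol\omega}|^2$ as

$$\Gamma^2\oint\!\!\oint\frac{\sin k|\mathbf s-\mathbf r|}{k|\mathbf s-\mathbf r|}\,d\mathbf s\cdot d\mathbf r=\frac{2\pi^2\Gamma^2R}k\,I(2kR),\qquad I(z)=\int_0^zJ_2(x)\,dx .$$

The function $I$ is bounded, and $I(z)=1+O(z^{-1/2})$ for large $z$. Parseval's theorem yields

$$\|\boldsymbol\phi_n\|_2^2=\Gamma^2R\int_0^\infty[\hat g(\ell k)-\hat g(\lambda k)]^2I(2kR)\frac{dk}k=\Gamma^2R\,[\ln q+O(1)].$$

Integrating the bound on $Dh$ along the ring gives $|\boldsymbol\phi_n|\le C\Gamma/(\ell+r)$ at distance $r\le\lambda$ from it, and zero beyond. Therefore $\|\boldsymbol\phi_n\|_4^4\le C\Gamma^4R/\ell^2$ and $\|\boldsymbol\phi_n\|_1\le C\Gamma R\lambda$.

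Because the centres are uniform, $\langle|\boldsymbol\phi_n(\mathbf x)|^p\rangle\le\|\boldsymbol\phi_n\|_p^p/V$. Equality holds for $|\mathbf x|\le S-2R$, an inner sphere of volume at least $V/27$. Independence and $\ell\ge\delta_0$ then give, at every point,

$$\langle|\mathbf f_0|^2\rangle\le\sigma^2\equiv\frac NV\|\boldsymbol\phi_n\|_2^2=\frac{\Gamma^2L_0}{2\pi}[\ln q+O(1)],\qquad\langle|\mathbf f_0|^4\rangle\le3\sigma^4+\frac{C\Gamma^4L_0}{\ell^2}\le C\sigma^4. \tag{15}$$

The first relation is an equality in the inner sphere, and $\langle\int|\mathbf f_0|^2\rangle=\sigma^2V$ exactly.

We need this speed to be attained in individual packets. The Paley–Zygmund inequality says that a nonnegative variable $U$ exceeds $\langle U\rangle/4$ with probability at least $9\langle U\rangle^2/(16\langle U^2\rangle)$. With $U=|\mathbf f_0|^2$ in the inner sphere, it shows that $\Phi=\int\min(|\mathbf f_0|,\sigma)$ has mean at least $c\sigma V$.

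Replacing one ring changes $\Phi$ by at most $\gamma=C\Gamma R\lambda$. McDiarmid's inequality [18] bounds the probability that $\Phi\le\langle\Phi\rangle-x$ by $\exp(-2x^2/N\gamma^2)$. Using $\sigma^2V\ge cN\Gamma^2R\ln q$ and $V\ge R^3$, we find

$$\mathrm{Prob}\{\Phi\le\langle\Phi\rangle/2\}\le q^{-c(R/\lambda)^2}.$$

Now fix $q=Q/2$ and consider the bands $\lambda=2^{-\nu}R$, $\ell=\lambda/q\ge\delta_0$, with $\nu=0,1,\dots$. The failure probabilities add up to at most $\sum_\nu q^{-c4^\nu}\le\epsilon/2$. For any $\eta$ we have $\Phi\le5V\eta+\sigma\,\mathrm{vol}\{|\mathbf f_0|>\eta\}$. So there is an absolute $c_1>0$ such that, with probability at least $1-\epsilon/2$, in all these bands at once

$$\mathrm{vol}\{|\mathbf f_0|>2c_1\sigma\}\ge c_1V. \tag{16}$$

By Markov's inequality, $Z\le CK\Gamma\Lambda_0\delta_0/\epsilon$ also holds with probability at least $1-\epsilon/2$.

Suppose that both events occur. Given $t$ with $\ell_t\le R/Q$, choose the band with $\ell_t\le\ell<2\ell_t$, so that $\lambda<Q\ell_t$. At each point of the set in Eq. (16), which lies in $B'$, either $|\mathbf f_r|$ or $|\mathbf f_r-\mathbf f_0|$ exceeds $c_1\sigma$. Equations (12) and (14) then give

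$$\Gamma\lambda VL_r+Z\ge c\,\sigma V\ge c\,\Gamma\Lambda_0\delta_0\sqrt{\ln q}. \tag{17}$$

If the constant in the definition of $Q$ is large enough, the right side exceeds $Z$ by at least $\Gamma\Lambda_0\delta_0$. Hence $L_r\ge L_0\delta_0/\lambda\ge L_0\delta_0/(Q\ell_t)$, which is Eq. (7).

If the loops meeting $B$ formed a gas, that choice of gas would give $L_r=0$. For $R\ge2Q\delta_0$ the condition $\ell_t\le R/Q$ holds up to $t=T/2Q$, so evaporation cannot occur earlier. Together with $(R/\delta_0)^2=\frac32N(R/S)^3$, this proves Eq. (8).

For the energy take $\ell=\ell_t$ and $\lambda=R$. Outside the set in Eq. (14) we have $|\mathbf f_r|^2\ge|\mathbf f_0|^2-2\eta|\mathbf f_0|$. On that set we bound the integral of $|\mathbf f_0|^2$ by the Cauchy–Schwarz inequality. Averaging and using Eq. (15),

$$2\langle E_r\rangle\ge\sigma^2V-C\eta\sigma V-C\sigma^2\big(V\langle Z\rangle/\eta\big)^{1/2}.$$

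Put $z=\langle Z\rangle/(\sigma V)\le CK\ln^{-1/2}(R/\ell_t)$ and choose $\eta=\sigma z^{1/3}$. The right side becomes $\sigma^2V(1-Cz^{1/3})$, which gives Eq. (9) and completes the proof.

The balance law also limits the size of the loops at late times. Let $\mathbf X=\frac12\mathbf e\times\mathbf x$, with $\mathbf e$ a unit vector, be cut off smoothly at a radius which tends to infinity. Equation (10) shows that the impulse $\mathbf P=\frac12\int\mathbf x\times\boldsymbol\omega$ stays within $\Gamma\mathcal A$ of the value $\mathbf P_0$ for the initial rings. The cone construction then gives, for every $N$ and $t$,

$$\sum_{\rm all\ loops}\Lambda_id_i+2\mathcal A\ge\frac{2|\mathbf P_0|}\Gamma,\qquad\frac{2\langle|\mathbf P_0|^2\rangle^{1/2}}\Gamma=\sqrt{\frac32}\Big(\frac RS\Big)^{3/2}\Lambda_0\delta_0 . \tag{18}$$

At fixed $R/S$ and for $\mathcal A\ll\Lambda_0\delta_0$, a typical packet which conserves its length can therefore never consist only of loops much smaller than $\delta_0$. This agrees with the final loop size found in Ref. [2].

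We can now see why the simulations gave Eq. (1). The parameters listed in Fig. 3 of Ref. [2] imply that in every run with rings $R$ is $0.225$ times the packet radius, and that $R/\delta_0$ lies between $0.6$ and $1.0$. In that range $T$ and $\tau$ are comparable. Adding rings to the same family of packets leads to the regime of Eq. (8), where the two times separate. The mean loop length counted by number may still drop at $t\sim\tau$, but that drop no longer means that the packet has become a gas. The runs of Ref. [7] have $R/\delta_0$ between 2 and 3 at the centre, and they do show a cluster of large loops which survives the emission of small ones.

For the vibrating wire experiment we take the values used in Ref. [2]: $S=0.1$ cm, $\delta_0=10^{-3}$ cm, $a=10^{-6}$ cm and $\Gamma=6.6\times10^{-4}$ cm$^2$/s. A packet of the simulated shape then has $T\approx0.04$ s, or about $30\tau$. At $t\sim\tau$ the leading term of Eq. (9) is roughly a quarter of the initial energy. Since $T$ is still well below the observed time of about 1 s, the explanation of the signal by flying loops is unaffected.

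These figures indicate scales only. Our constant $Q$ is large, so the theorem settles the scaling with $N$ but gives no useful numerical bound at $S/\delta_0=100$. It also requires initial lines which keep their direction over many spacings, and it says nothing new when $R\sim\delta_0$.

In conclusion, a dense packet of random vortex rings cannot evaporate in a time of order $1/(L_0\Gamma)$. It needs a time at least of order $R\delta_0/\beta$. For $R\propto S$ this is, up to the logarithm, the scale estimated in Ref. [8], here obtained as a bound with no assumption about where loops are emitted. Until then the decay law of Vinen [19] holds as an inequality for the remnant, which retains a fraction of the mean initial energy of at least $\ln(R/\ell_t)/\ln(R/a)$ to leading order. We have not proved an upper bound, and a longer time such as the diffusive $S^2/\Gamma$ remains possible.

The result also bears on the comparison with classical fluids. In an ideal Euler fluid, linked vortex loops are held together by their topology, and reconnections remove this constraint in a superfluid. The constraint found here comes from momentum balance alone, and neither reconnections nor the emission of sound can remove it.

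---

[1] R. P. Feynman, Prog. Low Temp. Phys. **1**, 17 (1955); W. F. Vinen and J. J. Niemela, J. Low Temp. Phys. **128**, 167 (2002).

[2] C. F. Barenghi and D. C. Samuels, Phys. Rev. Lett. **89**, 155302 (2002).

[3] S. N. Fisher, A. J. Hale, A. M. Guénault and G. R. Pickett, Phys. Rev. Lett. **86**, 244 (2001).

[4] M. Kursa, K. Bajer and T. Lipniacki, Phys. Rev. B **83**, 014515 (2011); L. Kondaurova and S. K. Nemirovskii, Phys. Rev. B **86**, 134506 (2012); T. Nakagawa *et al.*, arXiv:2002.05387.

[5] M. Tsubota, T. Araki and W. F. Vinen, Physica B **329–333**, 224 (2003).

[6] S. K. Nemirovskii, Phys. Rev. B **81**, 064512 (2010).

[7] E. Rickinson, N. G. Parker, A. W. Baggaley and C. F. Barenghi, arXiv:1811.06428.

[8] Yu. M. Bunkov, A. I. Golov, V. S. L'vov, A. Pomyalov and I. Procaccia, arXiv:1309.1005.

[9] P. G. Saffman, J. Fluid Mech. **27**, 581 (1967).

[10] R. L. Jerrard, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) **1**, 733 (2002); R. L. Jerrard and D. Smets, J. Eur. Math. Soc. **17**, 1487 (2015).

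[11] M. Ajtai, J. Komlós and G. Tusnády, Combinatorica **4**, 259 (1984); F. Manin, arXiv:2008.10761.

[12] R. V. Kohn and F. Otto, Commun. Math. Phys. **229**, 375 (2002).

[13] D. D. Holm, J. E. Marsden and T. S. Ratiu, Phys. Rev. Lett. **80**, 4173 (1998); D. D. Holm, Math. Comput. Simul. **62**, 53 (2003).

[14] K. W. Schwarz, Phys. Rev. B **38**, 2398 (1988).

[15] F. Bethuel and J.-C. Saut, Ann. Inst. H. Poincaré Phys. Théor. **70**, 147 (1999); P. Gérard, Ann. Inst. H. Poincaré Anal. Non Linéaire **23**, 765 (2006).

[16] R. L. Jerrard and H. M. Soner, Calc. Var. Partial Differ. Equ. **14**, 151 (2002); G. Alberti, S. Baldo and G. Orlandi, Indiana Univ. Math. J. **54**, 1411 (2005).

[17] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions* (Princeton University Press, 1970), Chap. II.

[18] C. McDiarmid, in *Surveys in Combinatorics 1989* (Cambridge University Press, 1989), p. 148.

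[19] W. F. Vinen, Proc. R. Soc. London A **242**, 493 (1957).
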